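\documentclass[a4paper,11pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathcal{E}}
\newcommand{\Std}{\mathcal{C}}

\title{Beyond the Skimming Property: Tight Profit Bounds\\ for a Durable Good Monopolist with a Deadline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
A duropolist is the only seller of a good that each consumer needs to buy at most once. Suppose she faces $N$ atomic consumers, has $T$ periods in which to sell, and cannot commit to future prices. Berbeglia, Sloan and Vetta proved that, in equilibria with the skimming property, she earns at most the static monopoly profit plus the static monopoly price, and hence at most twice the static monopoly profit. They conjectured that these bounds hold in every pure subgame perfect equilibrium. We settle this conjecture. It is true for generic valuations; indeed, all equilibria then sell the same number of units at each price. In general it is false, and we find the bound that replaces it. Over all valuations and all pure subgame perfect equilibria, the supremum of the ratio of duropoly profit to static monopoly profit is exactly $2$ for $T=2,3$ and exactly $T-\frac53$ for every $T\ge4$. With at most $N$ consumers it is $(1+o(1))\,T(1-N^{-1/T})$ as $N$ and $T$ both grow.

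\medskip
\noindent\emph{Keywords}: durable goods monopoly, atomic consumers, finite horizon, non-skimming equilibria, profit bounds.

\section{Introduction}

A good is \emph{durable} if it is not used up by its owner, so that a consumer who has bought it leaves the market. A monopolist selling such a good, or \emph{duropolist}, therefore weakens her own future demand with each sale. She will later be tempted to lower her price, and consumers who foresee this may decline to buy now. \citet{coase} conjectured that, if prices can be revised quickly enough, this effect drives the price down to the competitive level.

For non-atomic consumers and an infinite horizon, \citet{gsw} confirmed the conjecture for equilibria in which the consumers use stationary strategies. \citet{ad} showed that, when there is no gap between the cost and the lowest valuation, non-stationary equilibria can instead approach the static monopoly profit. In their equilibria a price cut is punished by a switch to a less profitable equilibrium.

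Atomic consumers behave differently, because one refusal to buy can alter future prices. \citet{bss} showed that a patient duropolist with finitely many consumers and an infinite horizon can collect the entire surplus. With $N$ consumers, this may be about $\ln N$ times the static monopoly profit.

The closest work to ours is that of \citet{bsv14,bsv19}, who studied the same model with a finite horizon and no discounting. Write $\Pi^D$ for the equilibrium profit, $\Pi^M$ for the static monopoly profit and $p_1$ for the static monopoly price. Their main theorem states that
\begin{equation}\label{eq:bsv}
\Pi^M\le\Pi^D\le\Pi^M+p_1\le2\,\Pi^M
\end{equation}
in every pure subgame perfect equilibrium with the \emph{skimming property}, which requires that any price accepted by one consumer is accepted by all remaining consumers of higher value. Skimming is not automatic here. \citet[Section~6]{bsv14} gave an equilibrium that violates it, and proved that with two periods any such equilibrium earns the same profit as a skimming one. They conjectured that this extends to any number of periods, so that \eqref{eq:bsv} would hold in all equilibria. In a broader model, with storable goods and time-dependent values, \citet{brv} later found a logarithmic gap between contingent and preannounced pricing. That result does not decide the question for durable goods.

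\subsection{Contributions}

Does \eqref{eq:bsv} hold without the skimming property? If it does not always hold, when does it, and what is the correct bound otherwise? We answer these questions for every horizon.

First, in Section~\ref{sec:generic}, we prove the conjecture for all valuations outside a finite union of hyperplanes. For such valuations every equilibrium earns the same profit as one particular skimming equilibrium.

Second, the conjecture fails in general. A market with $21$ consumers violates the additive bound in three periods (Section~\ref{sec:example}). Our main result, Theorem~\ref{thm:main}, is that the best constant $\rho(T)$ for which $\Pi^D\le\rho(T)\,\Pi^M$ in all equilibria is
\[
\rho(T)=\max\Big\{2,\;T-\frac53\Big\}\qquad(T\ge2).
\]
So the factor two extends to three periods and no further. In our tight examples for $T\ge4$, every valuation is negligible compared with $\Pi^M$. In such markets skimming equilibria earn only $(1+o(1))\Pi^M$.

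Third, in Section~\ref{sec:N}, we determine asymptotically how the worst case depends on $N$ and $T$ together. When $T$ is much larger than $\ln N$, the ratio is $(1-o(1))\ln N$. To first order, this is the ratio attained with an infinite horizon.

Our positive result builds on the threat-price recursion of \citet{bsv14}. Our constructions use a low-profit equilibrium to discipline the seller, as in \citet{ad}. They also rely on the principle, familiar from \citet{bk}, that multiple equilibria near the end of a finite game can support very different behaviour earlier on.

\section{The Model}

We use the model of \citet{bss} in the form studied by \citet{bsv14}. There are $N$ consumers with commonly known valuations $v_1\ge\dots\ge v_N>0$, and production is costless. In each of $T$ periods the duropolist posts a non-negative price, and the remaining consumers decide simultaneously whether to buy. All past actions are observed. Consumer $i$ has utility $v_i-q$ if he buys at price $q$, and utility $0$ if he never buys. The duropolist's profit is the sum of the payments. Throughout, an \emph{equilibrium} is a pure subgame perfect Nash equilibrium. No skimming or Markov condition is imposed.

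A \emph{market} is a set $S\subseteq[N]$, listed in order of index; its first member is its \emph{top} consumer. We write $S+i$ and $S-B$ for the addition and removal of consumers, and $S_k$ for $S$ with its top $k-1$ consumers removed. Define
\[
D_S(z)=|\{i\in S:v_i\ge z\}|,\qquad r_S(z)=z\,D_S(z),\qquad M(S)=\max_z r_S(z).
\]
The maximizers are the \emph{monopoly prices} of $S\neq\emptyset$, and $p(S)$ is the largest of them. We put $p(\emptyset)=0$. Thus $\Pi^M=M([N])$ and $p_1=p([N])$. Two observations will be used often.
\begin{itemize}
\item[(M1)] If $M(S+i)>M(S)$ then $p(S+i)\le v_i$, since $r_{S+i}=r_S$ above $v_i$. The hypothesis holds if $S$ is empty or has a monopoly price that is at most $v_i$.
\item[(M2)] If $y$ is a monopoly price of $S_k$ and $z\le y$, then $r_S(z)\le r_S(y)$. Indeed, $r_S(z)-(k-1)z\le M(S_k)=r_S(y)-(k-1)y$.
\end{itemize}

Let $(S,t)$ denote the game with market $S$ and $t$ periods; if $t=0$ or $S=\emptyset$, all payoffs are zero. For an equilibrium $\E$, let $\Pi(\E)$ be the profit and $u_i(\E)$ the utility of consumer $i$.

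\begin{lemma}
Let $\E$ be an equilibrium of $(S,t)$, where $S\ne\emptyset$ and $t\ge1$.
\begin{itemize}
\item[(E1)] Nobody pays more than his valuation. If a price $z$ is posted while $i$ is in the market, then $u_i(\E)\ge v_i-z$. In particular, no sale occurs above an earlier posted price.
\item[(E2)] $\Pi(\E)\ge M(S)$. If $t=1$, a monopoly price is posted and everyone whose value is at least this price buys. Each monopoly price is posted in some equilibrium of $(S,1)$.
\item[(E3)] If $u_i(\E)\le v_i-z$, then $v_i\ge z$ and some sale occurs at a price of at least $z$.
\end{itemize}
\end{lemma}
\begin{proof}
A consumer can always buy at once, or never buy; this gives (E1). The duropolist can post prices above $v_1$ until the last period and then post a price just below $p(S)$. Hence $\Pi(\E)\ge M(S)$. One period yields at most $M(S)$, and in one period it is optimal for a consumer to accept any price up to his value. This gives the rest of (E2). In (E3), $v_i\ge z$ because $u_i(\E)\ge0$. If $i$ buys, he pays at least $z$. Otherwise every posted price is at least $v_i$ by (E1), and there is a sale by (E2).
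\end{proof}

\subsection{An Example}\label{sec:example}

Consider the three-period game in Table~\ref{tab}. Here $\Pi^M=27$ and $p_1=3$, so by \eqref{eq:bsv} no skimming equilibrium earns more than $30$.

\begin{table}[ht]
\centering
\caption{A counterexample with 21 consumers.}\label{tab}
\smallskip
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Valuation} & 8 & 4 & 3 & 1\\ \hline
\textbf{Number of consumers} & 3 & 3 & 3 & 12\\ \hline
\textbf{Static profit at this price} & 24 & 24 & 27 & 21\\ \hline
\textbf{Period of purchase} & 2 & 3 & 1 & 3\\ \hline
\textbf{Price paid} & 3 & 1 & 3 & 1\\ \hline
\end{tabular}
\end{table}

The schedule in the table earns $33$, and it is an equilibrium outcome. If a consumer of value $3$ abstains in period~1, the next two prices are $8$ and $4$, so he is never served. If a consumer of value $8$ abstains in period~2, the duropolist is indifferent between the final prices $4$ and $1$, and she picks $4$. If she herself raises the price in period~2, the same tie is broken the other way, and she gains nothing. If she deviates in period~1, a skimming equilibrium is played. The full verification is in Section~\ref{sec:tight}.

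\section{Conditions for Subgame Perfection}

We begin by describing all equilibria recursively.

\begin{definition}
A \emph{response} to the price $q$ in $(S,t)$ is a pair $(B,\E)$, where $B\subseteq S$ and $\E$ is an equilibrium of $(S-B,t-1)$, such that
\begin{itemize}
\item[(R1)] $u_j(\E)\ge v_j-q$ for each $j\in S-B$;
\item[(R2)] for each $i\in B$, some equilibrium $\E_i$ of $(S-B+i,t-1)$ has $u_i(\E_i)\le v_i-q$.
\end{itemize}
We call $\E_i$ a \emph{punishment} for $i$. The \emph{profit} of the response is $|B|q+\Pi(\E)$.
\end{definition}

\begin{lemma}\label{lem:resp}
In an equilibrium of $(S,t)$, the play after any first price is a response to it, whose profit is at most the equilibrium profit. Conversely, suppose that all games with $t-1$ periods have equilibria, that $(B,\E)$ is a response to $q$ with profit $\pi$, and that every other price has a response with profit at most $\pi$. Then some equilibrium of $(S,t)$ posts $q$, sells to $B$, and continues with $\E$.
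\end{lemma}
\begin{proof}
Conditions (R1) and (R2) say that no consumer gains by changing his first decision, which gives the first claim. For the converse, let the chosen response follow each price. If exactly one intended buyer abstains and nobody else deviates, play his punishment. After any other deviation by consumers, play an arbitrary equilibrium. All continuations are equilibria and nobody gains by deviating in the first period, so the profile is subgame perfect.
\end{proof}

Next we recall the threat-price recursion of \citet[Section~3]{bsv14}, with an explicit rule for ties. Put $V_t(\emptyset)=f_t(\emptyset)=0$. For $S\neq\emptyset$, let $V_0(S)=0$, let $f_0(S)$ be the top valuation in $S$, and for $t\ge1$ let
\begin{equation}\label{eq:rec}
V_t(S)=\max_{1\le k\le|S|}\big\{k\,f_{t-1}(S_k)+V_{t-1}(S_{k+1})\big\},\qquad f_t(S)=f_{t-1}(S_{k_t(S)}),
\end{equation}
where $k_t(S)$ is the smallest maximizer. We refer to the $k$th term as \emph{option $k$}, and to $f_{t-1}(S_k)$ as its \emph{price}. Note that $V_1=M$ and $f_1=p$.

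The next lemma and theorem are essentially due to \citet[Sections~3 and~5]{bsv14}. We prove them because ties are central to this paper, and because we need the sharper form of their profit bound given in (v). The proof of the lemma is in the Appendix.

\begin{lemma}\label{lem:rec}
Let $S\ne\emptyset$ and $t\ge1$.
\begin{itemize}
\item[(i)] $V_t(S)\ge f_{t-1}(S)+V_{t-1}(S_2)\ge V_{t-1}(S)$.
\item[(ii)] $f_t(S_2)\le V_t(S)-V_t(S_2)\le f_t(S)$. So $f_t(S_k)$ and $p(S_k)$ are non-increasing in $k$.
\item[(iii)] $f_t(S)\le f_{t-1}(S)$, and $f_t(S)=p(S_j)\le p(S)$ for some $j\le|S|$.
\item[(iv)] Replacing the top consumer of $S$ by one of smaller index does not decrease $f_t(S)$.
\item[(v)] With $f=f_t(S)$, we have $V_t(S)<r_S(f)+f\le M(S)+p(S)$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:std}
For $S\neq\emptyset$ and $t\geq 1$, the game $(S,t)$ has a skimming equilibrium $\Std(S,t)$ with profit $V_t(S)$. It posts $f_t(S)$, sells to the top $k=k_t(S)$ consumers, and continues with $\Std(S_{k+1},t-1)$.
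\end{theorem}
\begin{proof}
We use induction on $t$, with $\Std$ denoting the trivial equilibrium when no periods or no consumers remain. Suppose that $0\le k\le|S|$ and
\[
f_{t-1}(S_{k+1})\le q\le f_{t-1}(S_k),
\]
where the upper bound is dropped if $k=0$. We claim that the top $k$ consumers, together with $\Std(S_{k+1},t-1)$, form a response to $q$. Condition (R1) holds because either the next price is at most $q$, or $t=1$ and all remaining valuations are at most $q$. A buyer $i$ is the top consumer of $S_{k+1}+i$. So his utility in $\Std(S_{k+1}+i,t-1)$ is
\[
v_i-f_{t-1}(S_{k+1}+i)\le v_i-f_{t-1}(S_k)\le v_i-q,
\]
by Lemma~\ref{lem:rec}(iv), which clearly also holds for $f_0$. This is (R2).

Every $q\ge0$ admits such a $k$. The profit of the response is at most $V_t(S)$, by \eqref{eq:rec} if $k\ge1$ and by Lemma~\ref{lem:rec}(i) if $k=0$. Equality holds for $q=f_t(S)$ and $k=k_t(S)$. Now apply Lemma~\ref{lem:resp}, using $\Std$ for all continuations. After every history the buyers form a top segment of the market.
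\end{proof}

We call $\Std(S,t)$ the \emph{standard equilibrium}. It supplies a response of profit at most $V_t(S)$ to every price, so Lemma~\ref{lem:resp} gives the following tool.

\begin{corollary}\label{cor:ext}
If a response to $q$ in $(S,t)$ has profit at least $V_t(S)$, then some equilibrium of $(S,t)$ posts $q$ and follows this response.
\end{corollary}

\section{When Does the Additive Bound Hold in Every Equilibrium?}\label{sec:generic}

The example in Section~\ref{sec:example} exploits an indifference of the duropolist. In this section we show that every counterexample must involve a tie.

\begin{definition}
The game is \emph{tie-free} if, for every non-empty market $S$ and every $1\le t\le T$, all optimal options in \eqref{eq:rec} have the same price. The valuations are \emph{generic} if their distinct values $w_1,\dots,w_s$ satisfy no relation $\sum_jc_jw_j=0$ with integers $|c_j|\le N$ that are not all zero.
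\end{definition}

Genericity excludes only a subset of finitely many hyperplanes, and it allows many consumers to share a valuation. We need one lemma, proved in the Appendix. It shows that when the recursion opens with a low price, the exact values of the high consumers do not matter.

\begin{lemma}\label{lem:compare}
Let $w>0$, and let $X,Y$ be markets with $D_X=D_Y$ on $(0,w]$ and $p(Y)\le w$. For every $t\ge1$ we have $V_t(X)\ge V_t(Y)$. If also $f_t(X)\le w$, then $V_t(X)=V_t(Y)$ and $f_t(X)=f_t(Y)$.
\end{lemma}

\begin{theorem}\label{thm:generic}
In a tie-free game every equilibrium has profit $V_T([N])$, and so satisfies
\[
\Pi^M\le\Pi^D<\Pi^M+p_1.
\]
Generic valuations give a tie-free game for every $T$. For such valuations, every equilibrium sells the same number of units at each price as the standard equilibrium.
\end{theorem}
\begin{proof}
Assume that the game is tie-free. We prove the following by induction on $t$.
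\begin{quote}
For $S\ne\emptyset$, every equilibrium of $(S,t)$ has profit $V_t(S)$ and highest payment $f_t(S)$.
\end{quote}
For $t=1$ this is (E2). Let $t\ge2$, and consider any response $(B,\E)$ to any price $q$. Put $k=|B|$ and $R=S-B$. We claim that
\begin{equation}\label{eq:claim}
\Pi(\E)=V_{t-1}(S_{k+1}),\qquad f_{t-1}(S_{k+1})\le q,\qquad\text{and}\quad q\le f_{t-1}(S_k)\ \text{ if }k\ge1.
\end{equation}
By induction and (R1), $\Pi(\E)=V_{t-1}(R)$ and $f_{t-1}(R)\le q$. This settles the case $k=0$.

For $k\ge1$, let $i$ be the lowest consumer in $B$, let $w=v_i\ge q$, and let $U=R+i$. If $R\neq\emptyset$ then, writing $z=f_{t-1}(R)\le w$, Lemma~\ref{lem:rec}(i) and (v) give
\[
M(R)\le V_{t-1}(R)<r_R(z)+z=r_U(z)\le M(U).
\]
So, whether or not $R$ is empty, $p(U)\le w$ by (M1). We have $D_{S_k}\le D_U$ everywhere, with equality on $(0,w]$. Hence $p(S_{k+1})\le p(S_k)=p(U)\le w$. We also have $D_R=D_{S_{k+1}}$ on $(0,w]$. Thus Lemma~\ref{lem:compare} applies to the pairs $(R,S_{k+1})$ and $(U,S_k)$. Since $f_{t-1}(R)\le w$ and $f_{t-1}(U)\le p(U)\le w$, it yields
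\[
V_{t-1}(R)=V_{t-1}(S_{k+1}),\qquad f_{t-1}(R)=f_{t-1}(S_{k+1}),\qquad f_{t-1}(U)=f_{t-1}(S_k).
\]
Finally, by (E3), the punishment for $i$ contains a payment of at least $q$. By induction $q\le f_{t-1}(U)$. This proves \eqref{eq:claim}.

By \eqref{eq:claim} and Lemma~\ref{lem:rec}(i), no response has profit above $V_t(S)$. Conversely, let $k^*=k_t(S)$ and $f=f_t(S)$, and suppose the duropolist posts $q<f$. By \eqref{eq:claim}, any response has $k\ge k^*$ buyers. By Lemma~\ref{lem:rec}(ii), its profit is
\[
kq+V_{t-1}(S_{k+1})\ge kq+V_{t-1}(S_{k^*+1})-(k-k^*)f=V_t(S)-k(f-q).
\]
Letting $q\uparrow f$ shows that every equilibrium has profit exactly $V_t(S)$.

Now take the response on the equilibrium path. If $k\ge1$, then \eqref{eq:claim} forces option $k$ to be optimal and $q$ to be its price. As the game is tie-free, $q=f_t(S)$, and this is the highest payment by (E1). If $k=0$, then $V_t(S)=V_{t-1}(S)$, so option $1$ is optimal by Lemma~\ref{lem:rec}(i). Hence $f_t(S)=f_{t-1}(S)$, which is the highest payment by induction. The induction is complete, and the profit bounds follow from (E2) and Lemma~\ref{lem:rec}(v).

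Suppose finally that the valuations are generic. Then a sum of at most $N$ valuations, with repetition allowed, determines its summands. Each option in \eqref{eq:rec} is such a sum, and its price is the largest summand. So the game is tie-free. Every equilibrium payment is the highest payment of some continuation equilibrium, and is therefore a valuation. The common profit $V_T([N])$ now determines the number of units sold at each price.
\end{proof}

\section{The Exact Ratio between Duropoly Profits and Static Monopoly Profits}

We now allow arbitrary valuations. Let $\rho(T)$ be the supremum of $\Pi^D/\Pi^M$ over all games with $T$ periods and all of their equilibria. Clearly $\rho(1)=1$.

\begin{theorem}\label{thm:main}
$\rho(2)=\rho(3)=2$, and $\rho(T)=T-\frac53$ for all $T\ge4$.
\end{theorem}

We prove the upper bounds here and the lower bounds in Section~\ref{sec:tight}. No single period yields more than $\Pi^M$, so it suffices to study the last four periods. We work backwards, starting with two lemmas on two-period games.

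\begin{lemma}\label{lem:guar}
Let $1\le k\le|X|$ and let $y$ be the smallest monopoly price of $X_k$. Every equilibrium of $(X,2)$ has profit at least $ky+M(X_{k+1})$.
\end{lemma}
\begin{proof}
Let the duropolist post $z<y$, and let a set $B$ of $j$ consumers buy. Suppose that $j<k$. The final price $\ell$ is a monopoly price of $X-B$, and $\ell\le z$ by (R1). Every member of $B$ has value at least $\ell$, so
\[
r_X(\ell)-j\ell=M(X-B)\ge r_X(y)-jy.
\]
As $\ell<y$, the inequality between the outer terms remains true with $k-1$ in place of $j$. Then $\ell$ is a monopoly price of $X_k$, contradicting the choice of $y$.

Thus $j\ge k$. By Lemma~\ref{lem:rec}(ii) with $t=1$, we have $p(X_{k+1})\le M(X_k)-M(X_{k+1})$, and this difference is at most $y$ since $M(X_{k+1})\ge r_{X_k}(y)-y$. Using Lemma~\ref{lem:rec}(ii) again, the profit is
\[
jz+M(X-B)\ge jz+M(X_{j+1})\ge jz+M(X_{k+1})-(j-k)y.
\]
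Now let $z\uparrow y$.
\end{proof}

\begin{lemma}\label{lem:two}
Let an equilibrium of $(X,2)$ have profit $W$, first price $q$, and $k$ first-period buyers.
\begin{itemize}
\item[(a)] $W=kq+M(X_{k+1})$. If $k<|X|$, the final price $\ell$ is a monopoly price of $X_{k+1}$, and $\ell\le q$.
\item[(b)] If $k\ge1$, then $X_k$ has monopoly prices $x'$ and $x$ with $x'\le q\le x$, such that every first-period buyer has value at least $x$.
\item[(c)] If $k\ge1$, then $W<r_X(x)+kq-(k-1)x\le r_X(x)+q$, and $kq>(k-1)x$.
\end{itemize}
In particular, no payment exceeds $p(X)$, and $W\le2M(X)$.
\end{lemma}
\begin{proof}
Let $B$ be the set of first-period buyers. Part (a) is trivial if $B=X$. Otherwise $\ell\le q$ by (E1), so $r_X(\ell)-k\ell=M(X-B)\ge M(X_{k+1})$, and (a) follows.

For (b), comparing (a) with Lemma~\ref{lem:guar} shows that the smallest monopoly price $x'$ of $X_k$ is at most $q$. Let $j$ be the lowest consumer in $B$ and put $Y=X-B+j$. The punishment for $j$ posts a monopoly price $x$ of $Y$, and $x\ge q$ by (E3). The market $X-B$ is empty or has the monopoly price $\ell\le v_j$. So $M(Y)>M(X-B)$ and $x\le v_j$, by (M1). Since $r_{X_k}\le r_Y$ with equality on $(0,v_j]$, the price $x$ is a monopoly price of $X_k$.

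For (c), we have $W=kq+M(X-B)<kq+M(Y)=kq+r_X(x)-(k-1)x$. Combining this with $W\ge M(X)\ge r_X(x)$ gives $kq>(k-1)x$. The last sentence follows because $p(X_k)$ is non-increasing in $k$.
\end{proof}

For the next two lemmas, fix an equilibrium of $(S,3)$ with profit $P$, in which $n\ge1$ consumers buy at the first price $m$. Let $i$ be the lowest of them and put $w=v_i\ge m$. Let $R$ be the remaining market and put $U=R+i$. Let $W,q,k,\ell,x',x$ be as in Lemma~\ref{lem:two} for the continuation in $(R,2)$. Then $P=nm+W$, all later payments are at most $m$, and
\begin{equation}\label{eq:lift}
r_S(y)=r_U(y)+(n-1)y\qquad\text{for all }y\le w.
\end{equation}

\begin{lemma}\label{lem:A}
If $k=0$, or if $k\ge1$ and $x\le w$, then $P\le r_S(y)+m$ for some $y\in[m,w]$.
\end{lemma}
\begin{proof}
We first check that $M(U)>W$. If $k=0$, then $W=M(R)$, and $R$ is empty or has the monopoly price $\ell\le m\le w$; so (M1) applies. If $k\ge1$, then $W<r_R(x)+q\le r_U(x)$.

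Since $W\ge M(R)$, the price $y=p(U)$ is at most $w$ by (M1). The punishment for $i$ contains a payment of at least $m$, so $y\ge m$ by Lemma~\ref{lem:two}. By \eqref{eq:lift}, $P\le nm+r_U(y)\le r_S(y)+m$.
\end{proof}

\begin{lemma}\label{lem:B}
Suppose that $k\ge1$ and $x>w$.
\begin{itemize}
\item[(a)] $r_S(m)\ge(k+1)m$ and $P\le r_S(m)+M(S)/k$.
\item[(b)] If $k\le2$, then at least one of the following holds:
\begin{align}
P&\le r_S(y)+(k+1)m&&\text{for some }y\in[m,w],\label{eq:B1}\\
P&\le\tfrac23\big(r_S(y)+y\big)+\tfrac23\big(r_S(m)+m\big)&&\text{for some }y\in(0,m).\label{eq:B2}
\end{align}
\end{itemize}
\end{lemma}
\begin{proof}
Put $d=D_R(x)\ge k$. Then $r_S(m)\ge m(n+d)\ge(k+1)m$. By Lemma~\ref{lem:two}(c), $x-q<x/k$ and
\[
W-qd<(x-q)(d-k)+x\le\frac{xd}{k}\le\frac{M(S)}k.
\]
As $q\le m$, this proves (a).

For (b), note that $k<|R|$, since otherwise $W=kq<kx\le M(R)$. So $\ell\le m$ is defined, and $W\le km+r_U(\ell)$. Suppose some $y\in[m,w]$ is a monopoly price of some $U_j$. Then $r_U(\ell)\le r_U(y)$ by (M2), and \eqref{eq:lift} gives \eqref{eq:B1}. We therefore look for such a price.

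The top $k-1$ consumers of $R$ have values above $w$, so $U_k=R_k+i$. The market $R_k$ has the monopoly price $x'\le q\le w$. Hence $p(U_k)\le w$ by (M1).

Consider the punishment for $i$, and let $j$ be its number of first-period buyers. If $i$ is one of them, he pays at least $m$, and Lemma~\ref{lem:two}(b) gives a monopoly price of $U_j$ in $[m,w]$. If he is not, the final price is a monopoly price of $U_{j+1}$, and it is at least $m$ by (E1). When $j+1\ge k$, it is also at most $p(U_k)\le w$. In both cases we are done.

The only remaining case is $k=2$ and $j=0$. The punishment then has profit $M(U)$. Let $y$ be the smallest monopoly price of $U$. Lemma~\ref{lem:guar} gives $M(U)-y\ge M(U_2)$. Thus $y$ is also a monopoly price of $U_2$, and $y\le w$. If $y\ge m$ we are again done, so assume $y<m$.

We have $r_U(y)=M(U)\ge xd$. As $x$ is a monopoly price of $R_2$, we also have $xd-x\ge r_U(y)-2y$. Therefore $y\ge x/2$, and \eqref{eq:lift} gives $r_S(y)+y\ge xd+nx/2$. Lemma~\ref{lem:two}(c) gives $P\le(n+2)m+x(d-1)$ and $2m>x$. So the right side of \eqref{eq:B2} exceeds $P$ by at least
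\begin{align*}
&\tfrac23\big(xd+\tfrac{nx}2\big)+\tfrac23\,m(n+d+1)-(n+2)m-x(d-1)\\
&\qquad=\frac{n(x-m)}3+\frac{(d-2)(2m-x)}3+\frac x3\;>\;0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Lemma~\ref{lem:two} gives $\rho(2)\le2$. It also covers three-period equilibria with no first-period sale. The other three-period equilibria earn at most $2M(S)$ by Lemmas~\ref{lem:A} and~\ref{lem:B}(a), since $m\le w\le M(S)$. So $\rho(3)\le2$.

Now take an equilibrium with four periods. We show that $\Pi^D\le\frac73\Pi^M$. We may assume that $n_0\ge1$ consumers buy at the first price $m_0$. Let $S$ be the remaining market and $P$ the continuation profit, so that $\Pi^D=n_0m_0+P$. The first buyers have value at least $m_0$, so
\begin{equation}\label{eq:four1}
n_0m_0\le\Pi^M\qquad\text{and}\qquad r_S(z)+z\le\Pi^M\quad\text{for all }z\le m_0.
\end{equation}
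Moreover,
\begin{equation}\label{eq:four2}
n_0m_0+r_S(y)+z\le2\Pi^M\qquad\text{whenever }z\le\min\{y,m_0\}\text{ and }D_S(y)\ge1.
\end{equation}
For $y\le m_0$ this follows from \eqref{eq:four1}. For $y>m_0$, at least $n_0+1$ consumers have value at least $m_0$, so $n_0m_0+z\le\Pi^M$, and again \eqref{eq:four2} follows.

Suppose there is no sale in period~2. By Lemma~\ref{lem:two}, either $P=M(S)$, or $P\le r_S(x)+q$ with $q\le\min\{x,m_0\}$ and $D_S(x)\ge1$. In both cases $\Pi^D\le2\Pi^M$.

Otherwise there is a sale in period~2, at a price $m\le m_0$. If Lemma~\ref{lem:A} applies, then \eqref{eq:four2} gives $\Pi^D\le2\Pi^M$. If not, Lemma~\ref{lem:B}(a) and \eqref{eq:four1} give
\begin{equation}\label{eq:four3}
(k+2)m\le\Pi^M\qquad\text{and}\qquad\Pi^D\le2\Pi^M+\frac{\Pi^M}k-m.
\end{equation}
This suffices when $k\ge3$, so let $k\le2$. If \eqref{eq:B2} holds, then $P\le\frac43\Pi^M$ by \eqref{eq:four1}, as required. If \eqref{eq:B1} holds, then $\Pi^D\le2\Pi^M+km$ by \eqref{eq:four2}. For $k=1$ this suffices, since $m\le\Pi^M/3$. For $k=2$ it suffices if $m\le\Pi^M/6$, and \eqref{eq:four3} suffices if $m>\Pi^M/6$.

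Thus $\rho(4)\le\frac73$. Each earlier period adds at most $\Pi^M$, so $\rho(T)\le(T-4)+\frac73$ for $T\ge4$.
\end{proof}

\subsection{Tight Examples}\label{sec:tight}

For $T=2,3$ we use the example of \citet[Section~5.1]{bsv14}. With one consumer of value $1$ and $N-1$ of value $1/N$, we have $\Pi^M=1$ and $V_3([N])\ge V_2([N])\ge2-1/N$.

For $T\ge4$ the market has three parts. A \emph{core} earns about $\frac43\Pi^M$ in the last three periods. This exceeds the standard profit, so the duropolist will not deviate earlier. Next, $T-3$ \emph{layers} of consumers pay their full values, one layer per period. Finally, a comparatively small \emph{ladder} of very high consumers stays in the market meanwhile. If a member of a layer abstains, the duropolist spends all remaining periods selling to the ladder.

\paragraph{The core.}
Fix integers $a\ge1$ and $b\ge3$, and put
\[
\theta=2a+1,\qquad h=3a+1,\qquad K=2bh.
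\]
Let $R$ consist of $b$ consumers of value $2h$, $b$ of value $h$, and $6a(b-1)$ of value $1$. Then $|R|=K-6a$. The core $Q$ consists of $R$ and $b$ further consumers of value $\theta$. Its static profits at the prices $2h,h,\theta,1$ are $K$, $K$, $K+b$ and $K+b-6a$. So $M(Q)=K+b=(6a+3)b$.

\begin{lemma}\label{lem:core}
\emph{(a)} The game $(R,2)$ has an equilibrium with first price $\theta$ and profit $K$.

\noindent\emph{(b)} If $i\notin R$ has $v_i=\theta$ or $v_i>2h$, then $u_i(\Std(R+i,2))\le v_i-\theta$.
\end{lemma}
\begin{proof}
(a) Remove $j\le3$ consumers of value $2h$ from $R$. The static profits at $2h,h,1$ become
\[
K-2jh,\qquad K-jh,\qquad K-6a-j.
\]
So $h$ is a monopoly price for $j=0,1,2$, and $1$ is a monopoly price for $j=2,3$.

At the price $\theta$, let three consumers of value $2h$ buy, let the final price be $1$, and punish an abstention with the price $h\ge\theta$. This is a response, with profit $3\theta+K-6a-3=K$. For any other price $z$, use the following response.
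\begin{itemize}
\item If $z\ge h$, nobody buys and the final price is $h$. The profit is $K$.
\item If $1\le z<h$, two consumers of value $2h$ buy, the final price is $1$, and an abstention is punished with the price $h$. The profit is $2z+K-6a-2<K$.
\item If $z<1$, everybody buys, and a lone abstainer is charged his value. The profit is less than $K$.
\end{itemize}
Now apply Lemma~\ref{lem:resp}.

(b) Put $U=R+i$, and first let $v_i=\theta$. For $j\le2$, the static profits of $U_{j+1}$ at $2h,h,\theta,1$ are
\[
K-2jh,\qquad K-jh,\qquad K-2ab+(1-j)\theta,\qquad K-6a+1-j.
\]
As $b\ge3$, we get $p(U_1)=2h$, $p(U_2)=h$ and $p(U_k)=1$ for $3\le k\le|U|$. In \eqref{eq:rec} with $t=2$, option $1$ is worth $K+h$, option $2$ is worth $K+1$, and every other option is worth $K-6a+1$. So $\Std(U,2)$ posts $2h$ and then $h$, and $i$ has utility $0$.

If $v_i>2h$, then $i$ is the top consumer of $U$ and pays $f_2(U)\ge f_2(R)$. Since $V_2(R)\ge K>r_R(1)+1$, Lemma~\ref{lem:rec}(v) rules out $f_2(R)=1$. As $f_2(R)$ is a valuation in $R$, it is at least $h\ge\theta$.
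\end{proof}

In $(Q,3)$, it is therefore a response to the price $\theta$ for the $b$ consumers of value $\theta$ to buy, followed by the equilibrium in (a). The profit is
\[
b\theta+K=(8a+3)b>M(Q)+\theta>V_3(Q),
\]
so this is an equilibrium outcome by Corollary~\ref{cor:ext}. The case $a=1$, $b=3$ is the example of Section~\ref{sec:example}.

\paragraph{The ladder.}
From now on let $T\ge4$ and $a\ge8$. Put $J=T(T+1)$, $c=aJ$ and $d_j=cj-1$. Given $Z>0$, define $\lambda_1>\dots>\lambda_J$ by
\begin{equation}\label{eq:ladder}
\lambda_Jd_J=Z,\qquad\lambda_jd_j=\lambda_{j+1}(d_{j+1}+1)\quad(1\le j<J).
\end{equation}
The ladder $H$ has valuations $\lambda_1,\dots,\lambda_J$, with multiplicities chosen so that $D_H(\lambda_j)=d_j+j-1$. Its size is $N_0=aJ^2+J-2$, which does not depend on $Z$. By \eqref{eq:ladder},
\begin{equation}\label{eq:Z}
Z=c\lambda_1\prod_{j=1}^J\Big(1-\frac1{cj}\Big)\ge c\lambda_1\Big(1-\frac1a\Big).
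\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:ladder}
Let $U=H\cup L$, where each valuation $z$ in $L$ satisfies $z<\lambda_J$ and $r_U(z)\le Z$. Then $M(U)=\lambda_1d_1$. For $1\le s\le T$, the equilibrium $\Std(U,s)$ posts the prices $\lambda_1,\dots,\lambda_s$, and so serves nobody in $L$.
\end{lemma}

\paragraph{The layers.}
We now assemble the market. Let
\[
\beta(a)=\frac{(8a+3)(a-1)}{(6a+3)(a+1)}.
\]
Then $\beta(a)\ge1$ for $a\ge8$, and $\beta(a)\to\frac43$ as $a\to\infty$.

\begin{lemma}\label{lem:build}
Let $N_1,\dots,N_{T-3}$ be integers with $N_0\le N_1\le\dots\le N_{T-3}$. There is a market with at most $7a^2N_{T-3}$ consumers that has, for every horizon of at least $T$ periods, an equilibrium with
\[
\frac{\Pi^D}{\Pi^M}\ge\Big(1-\frac1a\Big)\sum_{t=1}^{T-3}\Big(1-\frac{N_{t-1}}{N_t}\Big)+\beta(a).
\]
\end{lemma}
\begin{proof}
Take the core with $b=aN_{T-3}$, and the ladder with
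\[
Z=M(Q)+2hN_{T-3}\le(6a+3)\,b\,(1+1/a).
\]
For $1\le t\le T-3$, let the layer $L_t$ consist of $N_t-N_{t-1}$ consumers of value $m_t=Z/N_t$. Since $N_0>d_J$, we have $\lambda_J>m_1\ge\dots\ge m_{T-3}>2h$. The market is
\[
X=H\cup L_1\cup\dots\cup L_{T-3}\cup Q,
\]
and its size is $N_{T-3}+|Q|\le N_{T-3}+(6a+3)b\le7a^2N_{T-3}$.

We have $r_X(m_t)=m_tN_t=Z$. For $z\le2h$ we have $r_X(z)\le M(Q)+2hN_{T-3}=Z$. So Lemma~\ref{lem:ladder} applies to every submarket of $X$ that contains $H$. In particular, $\Pi^M=(c-1)\lambda_1$. By \eqref{eq:Z},
\begin{equation}\label{eq:cap}
\Pi^M+\lambda_1=c\lambda_1\le\frac Z{1-1/a}\le\frac{(8a+3)b}{\beta(a)}.
\end{equation}
By Lemma~\ref{lem:rec}(v), it follows that $V_s(S)\le(8a+3)b$ for all $S\subseteq X$ and all $s$.

Consider the following path. In period $t\le T-3$, the price is $m_t$ and exactly $L_t$ buys. In period $T-2$, the price is $\theta$, and the buyers are the ladder and the $b$ consumers of value $\theta$. The last two periods follow Lemma~\ref{lem:core}(a).

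We show, by backward induction from period $T-2$, that each tail of this path is an equilibrium outcome. Each such tail earns at least $b\theta+K=(8a+3)b$. So by Corollary~\ref{cor:ext} we need only check that it is a response. Condition (R1) follows from (E1), because the posted prices never rise. In period $T-2$, condition (R2) is Lemma~\ref{lem:core}(b). In period $t\le T-3$, punish an abstainer $i\in L_t$ with the standard equilibrium. The whole ladder is still present, so by Lemma~\ref{lem:ladder} his utility is $0=v_i-m_t$. This is (R2).

If the horizon exceeds $T$, add initial periods in which the price exceeds $\lambda_1$ and nobody buys; Corollary~\ref{cor:ext} applies to these as well. The total profit is at least
\[
Z\sum_{t=1}^{T-3}\Big(1-\frac{N_{t-1}}{N_t}\Big)+(8a+3)b,
\]
and \eqref{eq:cap} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main} for $T\ge4$]
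Take $N_t=a^tN_0$ in Lemma~\ref{lem:build} and let $a\to\infty$. The bound tends to $(T-3)+\frac43=T-\frac53$.
\end{proof}

In these markets $v_1/\Pi^M=1/(c-1)\to0$. So the value of $\rho(T)$ for $T\ge4$ is unchanged if every consumer is required to be small relative to the market.

\section{The Dependence on the Number of Consumers}\label{sec:N}

Let $\rho(N,T)$ be the supremum of $\Pi^D/\Pi^M$ over all equilibria of games with $T$ periods and at most $N$ consumers. Put $\Phi=T(1-N^{-1/T})$.

\begin{theorem}\label{thm:N}
As $N\to\infty$, uniformly in $T$,
\[
\Big(1-O\Big(\frac{\ln\ln N}{\ln N}\Big)\Big)\Phi-4\;\le\;\rho(N,T)\;\le\;\Phi+1.
\]
In particular, $\rho(N,T)=(1+o(1))\,\Phi$ as $\min\{N,T\}\to\infty$.
\end{theorem}
\begin{proof}
Let $\Lambda=\ln N$ and $\varphi(s,y)=s(1-e^{-y/s})$, so that $\Phi=\varphi(T,\Lambda)$. The function $\varphi$ is increasing and concave in $y$, its derivative in $s$ lies in $[0,1]$, and $y-y^2/(2s)\le\varphi(s,y)\le y$. Also $\Phi\ge(1-1/e)\min\{T,\Lambda\}$, so the second statement follows from the first.

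For the upper bound, suppose that sales occur in $s\le T$ periods, and let $n_1<\dots<n_s\le N$ be the cumulative numbers of buyers. By (E1), the price in the $j$th of these periods is at most $\Pi^M/n_j$. The case $s=1$ is trivial. For $s\ge2$, the inequality of arithmetic and geometric means gives
\[
\frac{\Pi^D}{\Pi^M}\le1+\sum_{j=2}^s\Big(1-\frac{n_{j-1}}{n_j}\Big)\le1+\varphi(s-1,\Lambda)\le1+\Phi.
\]

The lower bound is trivial for $T\le3$. Otherwise we apply Lemma~\ref{lem:build} with $a=\lceil\Lambda\rceil$, and with $T'=\min\{T,\lceil\Lambda^2\rceil\}$ in place of $T$. Then $T'\le N_0=O(\Lambda^9)$, so
\[
\Lambda'=\ln\frac N{14a^2N_0}=\Lambda-O(\ln\Lambda).
\]
Put $\gamma=e^{\Lambda'/(T'-3)}$ and $N_t=\lceil N_0\gamma^t\rceil$. The market has at most $7a^2N_{T'-3}\le N$ consumers. Since $N_{t-1}/N_t\le1/\gamma+1/N_0$,
\[
\sum_{t=1}^{T'-3}\Big(1-\frac{N_{t-1}}{N_t}\Big)\ge\varphi(T'-3,\Lambda')-1\ge\frac{\Lambda'}\Lambda\,\varphi(T',\Lambda)-4\ge\frac{\Lambda'}\Lambda\,\Phi-\frac92.
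\]
In the last step, either $T'=T$ or $\varphi(T',\Lambda)\ge\Lambda-\frac12\ge\Phi-\frac12$. As $\beta(a)\ge1$, the result follows.
\end{proof}

Every market satisfies $\sum_iv_i\le\sum_i\Pi^M/i\le(1+\ln N)\Pi^M$. This gives the following consequence.

\begin{corollary}
If $N\to\infty$ and $T/\ln N\to\infty$, there are equilibria with $\Pi^D=(1-o(1))\,\Pi^M\ln N$. In them the duropolist collects a $1-o(1)$ fraction of the total surplus $\sum_iv_i$, while a static monopolist collects a vanishing fraction.
\end{corollary}

\section{Conclusions}

We have determined how far a deadline limits a duropolist who faces atomic consumers. For generic valuations the skimming assumption can be dropped: all equilibria earn the same profit, which is within one monopoly price of the static monopoly profit. For arbitrary valuations it cannot be dropped, and the exact worst-case ratio is $\max\{2,T-\frac53\}$ for $T\ge2$.

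Like the conjecture they settle, our results concern pure strategies and no discounting. For mixed equilibria the trivial bound $T\,\Pi^M$ still holds, so the worst-case ratio lies between $T-\frac53$ and $T$. We do not know its exact value, or whether Theorem~\ref{thm:generic} has an analogue for mixed equilibria. We also leave open the question of \citet{bsv14} on profit bounds under discounting.

\section*{Appendix: Deferred Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
We prove (i) and (ii) together, for all markets, by induction on $t$. The first inequality in (i) is option $1$. The second is trivial for $t=1$, and otherwise follows from (ii) for $t-1$.

The lower bound in (ii) is trivial if $S_2=\emptyset$. Otherwise, option $k_t(S_2)+1$ for $S$ is worth $V_t(S_2)+f_t(S_2)$. For the upper bound, let $k=k_t(S)$. If $k\ge2$, option $k-1$ for $S_2$ is worth $V_t(S)-f_t(S)$. If $k=1$, then $V_t(S)-f_t(S)=V_{t-1}(S_2)\le V_t(S_2)$ by (i).

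For (iii), we have $f_t(S)=f_{t-1}(S_k)\le f_{t-1}(S)$, by (ii) or, when $t=1$, by the definition of $f_0$. Unwinding the recursion gives $f_t(S)=f_1(S_j)=p(S_j)$ for some $j\le|S|$.

For (iv), call the new market $S'$ and use induction from $t=0$, where the claim is clear. The options $k\ge2$ are the same for $S$ and $S'$, and option $1$ is worth at least as much for $S'$. If $k_t(S')=1$, then $f_t(S')=f_{t-1}(S')\ge f_{t-1}(S)\ge f_t(S)$. Otherwise option $1$ is optimal for neither market, so both select the same option and the same price.

For (v), use induction on $|S|$. Write $f=p(S_j)$ as in (iii). We claim that $V_t(S_{j+1})<M(S_j)$. This is clear if $S_{j+1}=\emptyset$. Otherwise $z=f_t(S_{j+1})$ is a valuation in $S_{j+1}$, and by induction
\[
V_t(S_{j+1})<r_{S_{j+1}}(z)+z=r_{S_j}(z)\le M(S_j).
\]
Applying (ii) $j$ times now gives $V_t(S)\le jf+V_t(S_{j+1})<jf+M(S_j)=r_S(f)+f$. The last inequality in (v) follows from (iii).
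\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
The two markets have the same size, and we may assume that they are non-empty. We use induction on $t$. For $t=1$, the functions $r_X$ and $r_Y$ agree on $(0,w]$, and this interval contains all maximizers of $r_Y$. Both claims follow.

Let $t\ge2$. Each pair $(X_k,Y_k)$ satisfies the hypotheses. By induction, $f_{t-1}(X_k)$ either equals $f_{t-1}(Y_k)$ or exceeds $w$, and $w\ge p(Y_k)\ge f_{t-1}(Y_k)$. Also $V_{t-1}(X_{k+1})\ge V_{t-1}(Y_{k+1})$. So every option is worth at least as much for $X$ as for $Y$, and $V_t(X)\ge V_t(Y)$.

Suppose that $f_t(X)\le w$, and let $k=k_t(X)$. Then $f_{t-1}(X_{k+1})\le f_{t-1}(X_k)\le w$. By induction, option $k$ has the same price and the same value for both markets. It is therefore optimal for $Y$. Every smaller option is worth strictly less for $X$, and hence for $Y$. So $k_t(Y)=k$, and both equalities follow.
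\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
We first compute the static prices. Fix $j\le J$. The profit $r_{U_j}(\lambda_i)$ is the positive part of $\pi_i=\lambda_i(d_i+i-j)$. By \eqref{eq:ladder},
\[
\pi_i-\pi_{i+1}=(i-j)(\lambda_i-\lambda_{i+1}).
\]
So $\pi_i$ increases strictly up to $i=j$ and does not increase afterwards. The valuations in $L$ are lower and earn at most $Z\le\lambda_jd_j$. Hence
\[
p(U_j)=\lambda_j\quad\text{and}\quad M(U_j)=\lambda_jd_j\qquad(j\le J).
\]
In particular, $M(U_j)=M(U_{j+1})+\lambda_{j+1}$ for $j<J$.

Next consider the gaps $g_j=p(U_j)-p(U_{j+1})\ge0$. For $j<J$ we have
\[
g_j=\lambda_j\,\frac{c+1}{c(j+1)},
\]
which decreases with $j$. Since $(j+1)\lambda_{j+1}\le j\lambda_j$ for $j<J$, every $j\ge J$ satisfies
\[
g_j\le\lambda_J\le\frac{T\lambda_T}J=\frac{\lambda_T}{T+1}\le g_T.
\]
Thus $g_1\ge\dots\ge g_T\ge g_j$ for all $j>T$.

For any non-empty market $Y$ and any $s\ge2$, put $k=k_s(Y)$. Lemma~\ref{lem:rec}(ii) and (iii) give
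\begin{align*}
V_s(Y)&\le k\,p(Y_k)+V_{s-1}(Y_{k+1}),\\
M(Y)&\ge(k-1)p(Y_k)+M(Y_k)\ge(k-1)p(Y_k)+p(Y_{k+1})+M(Y_{k+1}).
\end{align*}
Subtracting,
\[
V_s(Y)-M(Y)\le\big(p(Y_k)-p(Y_{k+1})\big)+\big(V_{s-1}(Y_{k+1})-M(Y_{k+1})\big).
\]
By iteration, $V_s(U_j)-M(U_j)$ is bounded by a sum of at most $s-1$ gaps with distinct indices, all at least $j$. So, whenever $j+s-1\le T$,
\begin{equation}\label{eq:gaps}
V_s(U_j)\le M(U_j)+g_j+\dots+g_{j+s-2}=M(U_j)+\lambda_j-\lambda_{j+s-1}.
\end{equation}

We finish by showing, by induction on $s$, that \eqref{eq:gaps} is an equality and that $f_s(U_j)=\lambda_j$. This is clear for $s=1$. For $s\ge2$, option $1$ has price $f_{s-1}(U_j)=\lambda_j$, and its value is
\[
\lambda_j+M(U_{j+1})+\lambda_{j+1}-\lambda_{j+s-1}=M(U_j)+\lambda_j-\lambda_{j+s-1}.
\]
By \eqref{eq:gaps} it is optimal, so $k_s(U_j)=1$. Hence $\Std(U,s)$ sells one unit in each period before the last, and posts the prices $\lambda_1,\dots,\lambda_s$.
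\end{proof}

\end{document}
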